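\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainlemma}{Main Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\title{Bidding for the Makespan in the Secretary Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online makespan minimization on $m$ identical machines when a known number of jobs arrives in uniformly random order. Albers and Janke placed the optimal competitive ratio, for $m\to\infty$, between $1.043$ and $1.535$. We narrow this to the interval $[1.28,1.44]$.

The lower bound holds for randomized algorithms, even if they have a constant number of additional machines and know the multiplicity of every positive job size but one. It shows that the problem contains an online bidding game, which sampling cannot remove. The upper bound comes from a randomized algorithm that plays such a game. It beats the ratio $1.466$, which is optimal for deterministic algorithms with a reordering buffer.

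We also prove, for the measure of nearly competitiveness, the conjecture of Albers and Janke that sampling alone cannot beat the semi-online ratio $1.585$.
\end{abstract}

\section{Introduction}
In online makespan minimization, $n$ jobs arrive one at a time. Each must be assigned at once, and for good, to one of $m$ identical machines. The objective is the largest machine load. In the \emph{secretary model}, an adversary fixes the job set $\CJ$, the algorithm is told $n$, and the order $\sigma$ is uniformly random. An algorithm $A$ is \emph{$c$-competitive} if $\bE[A(\CJ^\sigma)]\le c\,\OPT(\CJ)$ for all $\CJ$. The expectation includes the random choices of $A$.

When $m$ is large, a short prefix reveals the distribution of job sizes almost exactly. One might therefore expect a ratio close to $1$, and the known lower bound of $1.043$ left this possible. We show that the true ratio is much larger. The optimum can hinge on the exact number of jobs of some common size. That number is learned only at the very end, long after the rare jobs have been placed.

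\subparagraph*{Previous work:}
For adversarial orders, Graham's greedy rule is $(2-1/m)$-competitive~\cite{Gr}. For large $m$, the deterministic ratio lies between $1.887$~\cite{XT} and $1.9201$~\cite{FW}, and the randomized ratio between $e/(e-1)$~\cite{CVW,Sg} and $1.916$~\cite{Al}. If the total job size is known, the deterministic ratio tends to $1.585$~\cite{AH,KKG}. With a reordering buffer it tends to $1.466$~\cite{EOW}.

In random order, the greedy rule still has asymptotic ratio $2$~\cite{OT}. Molinaro~\cite{Mo} achieves $(1+\varepsilon)\OPT$ plus $O(\varepsilon^{-1}\log m)$ times the largest job size. Albers and Janke obtain the ratio $1.8478$ without knowledge of $n$~\cite{AJ1}.

The closest work is their paper on the secretary model~\cite{AJ2}, which gives a deterministic $1.535$-competitive algorithm and the lower bound $1.043$. Their algorithm is even \emph{nearly competitive}: it attains its ratio, up to $o(1)$, with probability $1-o(1)$. They conjecture that algorithms which only use a random sample, and then face an adversarial order, cannot beat $1.585$.

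\subparagraph*{Our contribution:}
We improve both ends of the gap.

\begin{theorem}\label{t.lower}
Fix $a\ge0$ and $c<32/25=1.28$. For all sufficiently large $m$, no randomized online algorithm is $c$-competitive in the secretary model. This remains true if the algorithm has $m+a$ machines while the optimum has $m$.
\end{theorem}

\begin{theorem}\label{t.upper}
For every $\varepsilon>0$ there is a randomized polynomial-time algorithm that is $(1.44+\varepsilon)$-competitive in the secretary model for all sufficiently large $m$.
\end{theorem}

Both proofs concern the same decision. The algorithm must commit to a load $y$ up to which it packs jobs together. If this bid is high enough, it pays $y$. Otherwise it runs out of machines, and the last jobs incur a large penalty. This resembles online bidding~\cite{CKNY}, with a single bid. For the lower bound we realize arbitrarily many bidding levels in one random-order instance, using job classes whose frequencies grow geometrically.

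The algorithm takes three ideas from~\cite{AJ2}: the sampled estimate of the optimum, the weights $1/2$ and $1$ for medium and big jobs, and the reduction to stable orders. We add a random bid, a packing that wastes no machine, and a bound on the penalty that couples different bids. The guarantee is in expectation only.

Our third result, Theorem~\ref{t.sample}, proves the sampling conjecture for nearly competitiveness.

We fall short of determining the optimal ratio: the gap shrinks from $0.49$ to $0.16$, but it stays open. We also make no progress on randomized algorithms for adversarial orders.

\section{Notation and basic properties}
Let $L\le\OPT$ be the total job size divided by $m$. A job is placed \emph{greedily} if it goes to a least loaded machine. That machine then has load at most $2\,\OPT$. \emph{Time $t$} is the moment when $t$ jobs have arrived. We ignore the rounding of times to integers where this is harmless.

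We use the following standard fact together with Chebyshev's inequality. Suppose numbers in $[0,b]$ have sum $\Sigma$, and we add up a uniformly random subset containing a $\lambda$-fraction of them. The result has mean $\lambda\Sigma$ and variance at most $\lambda b\Sigma$.

\section{The 1.44-competitive algorithm}
Fix a sufficiently small constant $\delta>0$, and let $m$ be large in terms of $\delta$. Constants in $O(\cdot)$ are absolute. Terms $o(1)$ vanish as $m\to\infty$, uniformly in $\CJ$. If $n\le m$, each job gets its own machine, so assume $n>m$. Put
\[
\eta=\lfloor\delta^6n\rfloor/n,\qquad K=\lceil\delta^{-7}\rceil,\qquad \gamma=\delta^8 .
\]

\subparagraph*{Sampling phase:}
The first $\eta n$ jobs form the \emph{sample} and are placed greedily. Let $\hat p$ be the largest size in the sample, and let $\hat L$ be its total size divided by $\eta m$. Let $N(x)$ count the jobs of $\CJ$ larger than $x$. Let $\hat N(x)$ be the same count in the sample, divided by $\eta$. Put
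\[
V(x)=\tfrac12\bigl(N(x/3)+N(2x/3)\bigr),\qquad \hat V(x)=\tfrac12\bigl(\hat N(x/3)+\hat N(2x/3)\bigr).
\]
If $\hat p=0$, set $B=0$ and continue greedily. Otherwise let $B$ be the smallest integer power of $1+\delta$ such that
\[
B\ge\max\bigl(\hat p,(1+5\delta)\hat L\bigr)\qquad\text{and}\qquad \hat V(B)\le(1+2\gamma)m .
\]

\subparagraph*{The bid:}
Draw $y$ uniformly from $[\frac43,\frac43+\frac{16}{75}]$, so that $\bE[y]=1.44$. A job of size $p$ is
\begin{itemize}\setlength{\itemsep}{0pt}
\item \emph{small}, of weight $0$, if $p\le(y-1)B$;
\item \emph{medium}, of weight $1/2$, if $(y-1)B<p\le yB/2$;
\item \emph{big}, of weight $1$, if $p>yB/2$. A big job is \emph{huge} if $p>B$.
\end{itemize}
Let $W=W(y)$ be the total weight of $\CJ$. If $\hat N(yB/2)\ge\delta m/2$, the \emph{fillers} are the big jobs that are not huge. Otherwise they are the medium jobs of size at most $B/2$.

Every sample job was placed on a load of at most $\eta\hat L\le\eta B$. So after sampling, each machine holds at most one job of positive weight, and it is the last job there. We label a machine \emph{closed} if it holds a big job, and \emph{half-open} if it holds a medium job. Any other machine is \emph{clean} if its load is at most $\delta B$, and \emph{dirty} otherwise.

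Some machines are kept light. Consider the big jobs placed so far, either during sampling or on a clean machine. The machines holding the $\lceil5\gamma m\rceil$ smallest of them are \emph{protected}, with ties resolved in favor of earlier jobs. A closed machine that is unprotected never becomes protected later. A machine is \emph{available} if it is closed, unprotected and has load at most $B$.

\subparagraph*{Statement of the algorithm:}
After sampling, each job is placed by the first rule that applies to it.
\begin{enumerate}\setlength{\itemsep}{1pt}
\item If the job is a filler and a dirty machine exists, use a dirty machine, preferring one that already holds a filler. The machine is closed once its weight is $1$.
\item A big job goes to a clean machine, which is closed. If there is none, the job \emph{overflows}. It then goes to a least loaded closed machine, provided that this load is at most $B$.
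\item A medium job goes to a half-open machine, which is closed. If there is none, it goes to a clean machine, which becomes half-open. If there is none either, the job \emph{overflows} and goes to an available machine.
\item Up to time $\delta^3n$, a small job goes to a clean machine. That machine becomes dirty if its load now exceeds $\delta B$.
\item After time $\delta^3n$, a small job goes to an available machine. If there is none, it goes to a clean machine, which is closed and called \emph{spare}.
\end{enumerate}
If the rule cannot be executed, the algorithm \emph{gives up} and places all remaining jobs greedily. Overflowing and giving up can only happen when no clean machine is left.

\section{Analysis of the algorithm}
Fix an optimal schedule, and for $B>0$ let $T=\max(1,\OPT/B)$. Let $Z$ be the set of big jobs that share a machine with a medium job in this schedule, and put $g(y)=|Z|$. Let $h(y)$ count the machines of this schedule with at least three medium jobs. Define
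\[
\varphi(y)=\begin{cases}
y&\text{if }W(y)\le m,\\
2+T-y&\text{if }W(y)>m,\ y\ge T\text{ and }h(y)\le g(y)/2,\\
2&\text{otherwise.}
\end{cases}
\]
The function $\varphi$ depends on the order only through $B$.

The proof consists of four Main Lemmas. They refer to \emph{stable} orders, defined in Section~\ref{s.stable}.

\begin{mainlemma}\label{m.worst}
On every order, the makespan is at most $2B+2\,\OPT$, and $B\le4\,\OPT/\eta$.
\end{mainlemma}

\begin{mainlemma}\label{m.stable}
With probability $1-o(1)$ we have $B\le(1+8\delta)\OPT$. For every $y$, the order is stable with probability $1-O(\delta)$.
\end{mainlemma}

\begin{mainlemma}\label{m.cost}
On a stable order, the schedule is optimal if $B=0$. Otherwise its makespan is at most $\bigl(\max(T,\varphi(y))+\delta\bigr)B$.
\end{mainlemma}

\begin{mainlemma}\label{m.bid}
For every $B>0$ we have $\bE_y[\max(T,\varphi(y))]\le1.44\,T$.
\end{mainlemma}

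\begin{proof}[Proof of Theorem~\ref{t.upper}]
We split the expected makespan into three parts. Orders with $B>(1+8\delta)\OPT$ contribute $o(1)\OPT$, by Main Lemmas~\ref{m.worst} and~\ref{m.stable}. The other unstable orders contribute $O(\delta)\OPT$, by the same lemmas. On stable orders, $BT\le(1+8\delta)\OPT$. Since $y$ is independent of $B$, Main Lemmas~\ref{m.cost} and~\ref{m.bid} bound their contribution by $(1.44+O(\delta))\OPT$. It remains to choose $\delta$ small.
\end{proof}

\subsection{The adversarial case. Proof of Main Lemma~\ref{m.worst}}
A greedy placement creates a load of at most $2\,\OPT$. Every placement by Rules 1--5 uses a machine of load at most $2B$. This proves the first claim. Since $\hat V(3\hat p)=0$ and $\hat L\le L/\eta$, we have $B\le(1+\delta)\max(3\hat p,(1+5\delta)\hat L)\le4\,\OPT/\eta$. \qed

\subsection{Stable orders. Proof of Main Lemma~\ref{m.stable}}\label{s.stable}
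The \emph{core} of the sequence is the time interval $(20\delta n,(1-8\gamma)n]$.

\begin{definition}
An order is \emph{stable} for the bid $y$ if the following hold. For $B=0$, only (S2) is required.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(S1)] $B\le(1+8\delta)\OPT$.
\item[(S2)] Fewer than $K$ jobs exceed $B$. The other jobs have total size at most $(1-3\delta)mB$.
\item[(S3)] $W\le(1+4\gamma)m$, and the number of big jobs is within $2\gamma m$ of $\hat N(yB/2)$.
\item[(S4)] If $W\ge(1-\delta)m$, at most a quarter of the medium jobs lie in the sample.
\item[(R1)] At all times after sampling, each of the following is within $\gamma m$ of its expectation given the sample: the arrived size of non-huge jobs divided by $B$, the arrived weight, and the number of arrived fillers.
\item[(R2)] No huge job arrives after the core.
\item[(R3)] At most an eighth of the medium jobs arrive after time $(1-\delta)n$.
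\item[(R4)] If $Z\ne\emptyset$, fewer than $|Z|/8$ jobs of $Z$ arrive after the sample but outside the core.
\end{itemize}
\end{definition}

We first show that with probability $1-o(1)$,
\begin{equation}\label{e.counts}
\bigl|\min(\hat N(x),3m)-\min(N(x),3m)\bigr|\le2\gamma m\qquad\text{for all }x.
\end{equation}
Sort the jobs by decreasing size. Consider the initial segments whose lengths are multiples of $\lceil\gamma m/2\rceil$, up to the first multiple beyond $3m$, truncated at $n$. Their number is bounded in terms of $\delta$. By Chebyshev's inequality, with probability $1-o(1)$ the rescaled sample count of each is within $\gamma m$ of its length. The jobs larger than $x$ form an initial segment, which lies between two consecutive ones of these or contains the last. This gives~\eqref{e.counts}.

\textbf{(S1).} A machine of the optimal schedule holds at most two jobs larger than $\OPT/3$, and only one if it holds a job larger than $2\,\OPT/3$. So $V(\OPT)\le m$, and~\eqref{e.counts} gives $\hat V(\OPT)\le(1+2\gamma)m$. The variance of $\hat L$ is at most $\OPT^2/(\eta m)$, so $\hat L\le(1+\delta)\OPT$ with probability $1-o(1)$. Then $B\le(1+\delta)^2(1+5\delta)\OPT\le(1+8\delta)\OPT$.

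\textbf{(S2).} Let $b$ be the $K$-th largest size. The sample misses the $K$ largest jobs with probability at most $(1-\eta)^K=O(\delta)$. Otherwise $B\ge b$. Let $L'$ be the total size of the remaining $n-K$ jobs, divided by $m$. Their contribution to $\hat L$ has mean $L'$ and variance at most $bL'/(\eta m)$. So $\hat L\ge L'-\delta\max(b,L')$ with probability $1-o(1)$. Together with $B\ge b$ and $B\ge(1+5\delta)\hat L$, this gives $L'\le(1-3.5\delta)B$. The non-huge jobs among the $K$ largest add at most $KB$ to the total size.

\textbf{(S3).} By the choice of $B$ we have $\hat N(B/3)\le2(1+2\gamma)m$. Hence the truncation in~\eqref{e.counts} is inactive for $x\ge B/3$. This proves the second claim. It also gives $W\le V(B)\le(1+4\gamma)m$, where the first inequality uses $y\ge4/3$.

\textbf{(S4).} Let $q$ be the $\lceil m/2\rceil$-th largest size. If (S2) holds and $W\ge(1-\delta)m$, then $q\le B<3q$. This leaves $O(1/\delta)$ possible values of $B$. For each fixed value, the medium jobs form a fixed set. By Markov's inequality, more than a quarter of this set lies in the sample with probability at most $4\eta$. A union bound gives $O(\delta^5)$.

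\textbf{(R1)--(R4).} Condition on a sample satisfying (S2) and (S3). All job classes are now fixed, and the remaining jobs arrive in uniformly random order. Each quantity in (R1) is a sum of terms in $[0,1]$ whose total is at most $3m$. Apply Chebyshev's inequality at times spaced $\gamma n/20$ apart, and use monotonicity in between. Thus (R1) holds with probability $1-o(1)$. Condition (R2) fails with probability $O(K\gamma)=O(\delta)$. Conditions (R3) and (R4) fail with probability $O(\delta)$ by Markov's inequality. \qed

\subsection{Analysis on stable orders. Proof of Main Lemma~\ref{m.cost}}
If $B=0$, fewer than $K<m$ jobs have positive size, and the greedy schedule is optimal. Otherwise we scale so that $B=1$.

\subsubsection*{General observations}
The sample has total size at most $\eta m$, so it contains at most $\delta^5m$ jobs of positive weight. Rule~3 creates a half-open machine only if none exists. Hence there are never more than $\delta^5m$ half-open machines. At most one dirty machine holds a filler.

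By (S2) and (R1), for $t\ge\eta$ the following hold at time $tn$:
\begin{equation}\label{e.flow}
\text{arrived non-huge size}\le(1-3\delta)tm+O(\delta^5)m,\qquad
\text{arrived weight}\ge tW-O(\delta^5)m .
\end{equation}
In particular, the non-huge size that has arrived by time $\delta^3n$ is at most $2\delta^3m$. So at most $2\delta^2m$ machines ever become dirty, and clean machines exist until that time.

A clean machine has load at most $\delta$. The small jobs on a dirty machine have total size at most $\delta+y-1$, and its fillers have total size at most $1$. Two medium jobs have total size at most $y$. A small job raises an available machine to at most $y$. Therefore:
\begin{equation}\label{e.regular}
\text{a job that is placed by a rule without overflowing creates a load of at most }\max(T,y)+\delta .
\end{equation}
The loads after sampling obey the same bound.

\begin{lemma}\label{l.spare}
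Let $t>\delta^3$. Suppose that at time $tn$ there is a clean machine but no available machine. Then the number of spare machines is at most $t\bigl((1-3\delta)m-W\bigr)+O(\delta^5)m$.
\end{lemma}
\begin{proof}
Apart from the protected machines and those with a huge job, every closed machine holds non-huge jobs of total size more than $1$. By~\eqref{e.flow}, at most $(1-3\delta)tm+O(\delta^5)m$ machines are closed. No job has overflowed yet, so each closed machine that is not spare has weight exactly $1$. Machines that are not closed carry weight $O(\delta^5)m$ in total. By~\eqref{e.flow}, at least $tW-O(\delta^5)m$ closed machines are not spare. Subtracting gives the claim.
\end{proof}

\subsubsection*{The case $W<(1-\delta)m$}
By Lemma~\ref{l.spare}, at most $\max(0,(1-3\delta)m-W)+O(\delta^5)m$ spare machines are created. Adding the other closed machines, the half-open ones and the dirty ones, at most $(1-\delta+O(\delta^2))m<m$ machines cease to be clean. So no job overflows and the algorithm never gives up. The claim follows from~\eqref{e.regular}.

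\subsubsection*{The case $W\ge(1-\delta)m$}
Now the bound in Lemma~\ref{l.spare} is at most $-2\delta^4m+O(\delta^5)m<0$. Hence no spare machine is ever created. We next show that the machines are used without waste.

\begin{lemma}\label{l.exact}
A clean machine exists until the end of the core. No machine is dirty from time $20\delta n$ on. At most one machine is half-open from time $(1-\delta)n$ on.
\end{lemma}
\begin{proof}
Without spare machines, the clean machines can only run out after weight $m-3\delta^2m$ has arrived. By (S3) and (R1), the weight at time $(1-\delta)n$ is at most $W-\delta(W-\delta^5m)+\gamma m\le(1-\delta/2)m$. So a clean machine still exists then.

We claim that at least $\delta m/3$ fillers arrive after the sample. If the fillers are big, this follows from (S2), (S3) and $\hat N(y/2)\ge\delta m/2$. Otherwise the big jobs have total weight at most $\delta m/2+2\gamma m$. The medium jobs larger than $1/2$ have weight below their size, hence total weight at most $(1-3\delta)m$. The remaining weight is at least $\delta m$ and belongs to fillers, so there are at least $2\delta m$ of them. This proves the claim.

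By (R1), more than $4\delta^2m$ fillers arrive between times $\delta^3n$ and $20\delta n$. They close all dirty machines, and no new ones appear.

Let $M$ be the number of medium jobs. By (S4), sampling leaves at most $M/4$ half-open machines. By (S4) and (R3), at least $5M/8$ medium jobs arrive after sampling and by time $(1-\delta)n$. Rule~1 takes medium jobs only if $M\ge2\delta m$, and then it takes at most $4\delta^2m\le3M/8$ of them. The others close all half-open machines left by sampling. From then on, Rule~3 keeps at most one machine half-open.

Consequently, the clean machines can only run out after weight $m-1/2$ has arrived. At the end of the core, the arrived weight is at most $W-8\gamma(W-\delta^5m)+\gamma m\le(1-2\gamma)m$, which is smaller.
\end{proof}

Suppose the clean machines run out. Then at least $m-1$ machines are closed. By (S2), one of them is always available, so the algorithm never gives up. By (R2), no huge job overflows. Thus an overflowing big job creates a load of at most $2$, and an overflowing medium job a load of at most $1+y/2$. This settles the third case in the definition of $\varphi$.

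If a job overflows, the jobs that did not overflow have weight at least $m-1/2$. If a medium job overflows, they have weight $m$. So any overflow implies $W>m$, and~\eqref{e.regular} settles the first case. Moreover, if $r\ge1$ big jobs overflow, then
\begin{equation}\label{e.over}
r\le W-m+\tfrac12 .
\end{equation}
For the second case we need the structure of the optimal schedule.

\begin{lemma}\label{l.opt}
Let $y\ge T$. A machine of the optimal schedule with weight above $1$ has weight $3/2$. It holds either three medium jobs, or one big and one medium job. Hence $W\le m+(g+h)/2$.
\end{lemma}
\begin{proof}
Two big jobs have total size above $y$. A big job and two medium jobs have total size above $y/2+2(y-1)\ge y$. Four medium jobs have total size above $4(y-1)\ge y$. The last two inequalities use $y\ge4/3$.
\end{proof}

Now assume $W>m$, $y\ge T$ and $h\le g/2$. By Lemma~\ref{l.opt} we have $g\ge1$. Each job of $Z$ has size between $y/2$ and $\zeta=T-(y-1)$. So $y<1+y/2<1+\zeta=\varphi(y)$, and only overflowing big jobs remain to be checked.

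By~\eqref{e.over}, Lemma~\ref{l.opt} and (S3), we have $r\le3g/4+1/2$ and $r\le5\gamma m$. By (R4) and Lemma~\ref{l.exact}, more than $7g/8$ jobs of $Z$ are placed during sampling, or on clean machines during the core. Their number is at least $r$. Indeed, for $g\ge4$ we have $3g/4+1/2\le7g/8$. For $g\le3$, all $g$ jobs qualify, and $r\le g$ by integrality.

It follows that, from the end of the core on, at least $r$ protected machines hold a big job of size at most $\zeta$. Their loads are at most $\zeta+\delta$, unless they have received an overflowing big job. So each of the $r$ overflowing big jobs finds a closed machine of load at most $\zeta+\delta$. It creates a load of at most $\varphi(y)+\delta$. \qed

\subsection{The random bid. Proof of Main Lemma~\ref{m.bid}}
If $T\ge25/18$, then $\max(T,\varphi)\le\max(T,2)\le1.44\,T$. So let $T=1+\tau$ with $0\le\tau<7/18$, and write $y=4/3+x$. In this range $\varphi(y)\ge T$ for all $y$.

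The next lemma couples different bids. If triples of medium jobs make a low bid expensive, then the same triples make somewhat higher bids succeed.

\begin{lemma}\label{l.couple}
There is an $\alpha$ with $\max(0,\tau-1/3)\le\alpha\le\tau/3$ such that, for $\beta=\min(2\tau/3,\ \tau-2\alpha)$,
\[
\varphi(y)\le2+T-y\quad\text{if }\alpha<x<\beta,\qquad\qquad \varphi(y)=y\quad\text{if }x>\beta .
\]
\end{lemma}
\begin{proof}
If $x\ge2\tau/3$, that is $y\ge(2T+2)/3$, then $y\ge T$, $y/2+(y-1)\ge T$ and $3(y-1)\ge T$. Hence $g=h=0$, and $\varphi(y)=y$ by Lemma~\ref{l.opt}. For smaller $x$ we have $y\le2+T-y$.

Let $Y$ be the set of bids $y\ge T$ with $h(y)>g(y)/2$. If $Y$ is empty, take $\alpha=\max(0,\tau-1/3)$. Then $\alpha\le\tau/6$, so $\beta=2\tau/3$ and the lemma follows.

Otherwise take $\alpha=\sup Y-4/3$. Every $y'\in Y$ has $3(y'-1)<T$, so $\alpha\le\tau/3$. The first claim holds by the definition of $\varphi$. It remains to treat $x>\tau-2\alpha$.

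For such $x$ we can choose $y'\in Y$ with $y-1\ge T-2(y'-1)$. Then $y>1+T/3>y'$, so $h(y)=0$. Consider the $h(y')$ machines of the optimal schedule that hold three medium jobs for the bid $y'$. Each job on them has size below $T-2(y'-1)$. These machines therefore have weight $0$ for the bid $y$. Also $g(y)\le g(y')$: a big and a medium job for $y$ that share a machine cannot both be big for $y'\ge T$. By Lemma~\ref{l.opt},
\[
W(y)\le m+g(y)/2-h(y')\le m+g(y')/2-h(y')<m .\qedhere
\]
\end{proof}

Since $\varphi\le2$ for $x\le\alpha$, the integral of $\varphi(y)-y$ over all bids is at most
\[
I=\int_0^\alpha\Bigl(\frac23-x\Bigr)dx+\int_\alpha^\beta\Bigl(\frac13+\tau-2x\Bigr)dx
=\Bigl(\frac13+\tau\Bigr)\beta-\beta^2+\Bigl(\frac13-\tau\Bigr)\alpha+\frac{\alpha^2}2 .
\]
The second integrand is nonnegative, so this also holds if $\beta$ exceeds the range of $x$.

For $\alpha\le\tau/6$ we have $\beta=2\tau/3$ and $dI/d\alpha=1/3-\tau+\alpha\ge0$. For $\alpha\ge\tau/6$ we have $\beta=\tau-2\alpha$ and $dI/d\alpha=\tau-1/3-7\alpha<0$. So $I$ is largest at $\alpha=\tau/6$, and
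\[
I\le\frac{5\tau}{18}\Bigl(1+\frac\tau4\Bigr)\le\frac5{18}\cdot\frac{79}{72}\,\tau\le0.3072\,\tau=\frac{16}{75}\cdot1.44\,\tau .
\]
Thus $\bE[\varphi(y)]\le\bE[y]+\frac{75}{16}I\le1.44\,(1+\tau)$. \qed

\section{Lower bounds}
\subsection{The secretary model. Proof of Theorem~\ref{t.lower}}
Fix an integer $k\ge1$ and put $D=20+4a$. For $0\le i\le k$ define
\[
T_i=1+\frac i{2k},\qquad W_i=2\sum_{1\le j\le i}D^j+3\sum_{i<j\le k}D^j .
\]
For $1\le j\le k$, \emph{class $j$} consists of $6D^j$ jobs of size $s_j=T_j/3\le1/2$. We call these jobs \emph{rare}. Their total number $H$ does not depend on $m$.

The instance $\CJ_i$ consists of all rare jobs, $m-W_i$ unit jobs, and enough jobs of size $0$ to make $n=H+2(m-W_0)$. This is possible for large $m$. We have
\[
\OPT(\CJ_i)\le T_i ,
\]
because the classes up to $i$ can be packed in triples and the others in pairs, which uses $W_i$ machines.

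Consider a schedule on $m+a$ machines. For $j\ge1$, call a rare job \emph{$j$-heavy} if its class is at least $j$. The schedule is \emph{$j$-ready} if some machine holds at least three $j$-heavy jobs, or if at least $D^j$ machines hold exactly one. Its \emph{level} $\ell$ is the largest $j$ for which it is $j$-ready, and $\ell=0$ if there is none. The level depends only on the placement of the rare jobs. The value $T_\ell$ plays the role of the bid.

\begin{lemma}\label{l.level}
A schedule of $\CJ_i$ of level $\ell$ has makespan at least $T_\ell$. If $\ell<i$, it has makespan at least $1+2T_i/3$.
\end{lemma}
\begin{proof}
We use $\sum_{1\le l<j}D^l\le D^j/(D-1)$ and $a<D^j/4$ for $j\ge1$.

The first claim is clear for $\ell=0$. Let $\ell\ge1$, and suppose that the makespan is below $T_\ell=3s_\ell\le1+s_\ell$. Then no machine holds three $\ell$-heavy jobs. No unit job shares a machine with another unit job or with an $\ell$-heavy job. Since the schedule is $\ell$-ready, at least $D^\ell$ machines hold exactly one $\ell$-heavy job. So the $\ell$-heavy jobs occupy at least $3\sum_{j\ge\ell}D^j+D^\ell/2$ machines. But only $W_i+a\le W_0+a$ machines hold no unit job. This gives $D^\ell/2\le3\sum_{j<\ell}D^j+a$, which is false.

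For the second claim, suppose that the makespan is below $1+2s_i\le2$. We show that the schedule is $i$-ready. The unit jobs lie on distinct machines, each with at most one $i$-heavy job. If some machine holds three $i$-heavy jobs, we are done. Otherwise the $W_i+a$ machines without a unit job hold at most $2(W_i+a)$ of them. Hence at least
\[
6\sum_{j\ge i}D^j-2W_i-2a=2D^i-4\sum_{j<i}D^j-2a\ge D^i
\]
$i$-heavy jobs lie on machines with a unit job, one on each. So $\ell\ge i$.
\end{proof}

The algorithm must choose its level before it can tell the instances apart.

\begin{lemma}\label{l.blind}
Let $\pi$ be the sequence of job sizes up to and including the last rare job. For each $i$, the distributions of $\pi$ under $\CJ_i$ and under $\CJ_0$ have total variation distance $o(1)$.
\end{lemma}
\begin{proof}
Let $u=m-W_0$ and $\Delta=W_0-W_i$. The positions of the rare jobs have the same distribution in both instances. Among the other $2u$ positions, the unit jobs occupy a uniformly random set, of size $u$ under $\CJ_0$ and of size $u+\Delta$ under $\CJ_i$.

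Suppose that $\pi$ leaves $r$ positions, and that $v$ unit jobs remain under $\CJ_0$. Then
\[
\frac{\bP_i[\pi]}{\bP_0[\pi]}=\frac{\binom r{v+\Delta}}{\binom rv}\cdot\frac{\binom{2u}u}{\binom{2u}{u+\Delta}} .
\]
Under $\CJ_0$ we have $\bP[r<\sqrt n]=O(H/\sqrt n)$. By Chebyshev's inequality, $v/r\to1/2$ in probability. Since $\Delta$ is constant, the ratio tends to $1$ in probability. Hence $\sum_\pi\min(\bP_i[\pi],\bP_0[\pi])\to1$.
\end{proof}

We now average over the instances. Let $F(t)=8/(3-t)^3$, and set $\nu_0=F(1)=1$ and $\nu_i=F(T_i)-F(T_{i-1})$ for $i\ge1$. Let $C(\ell,i)$ be the lower bound of Lemma~\ref{l.level}, namely $T_\ell$ for $i\le\ell$ and $1+2T_i/3$ for $i>\ell$. For $y=T_\ell$ we have
\[
\sum_i\nu_i\,C(\ell,i)\ \ge\ G(y):=yF(y)+\int_y^{3/2}\Bigl(1+\frac{2t}3\Bigr)F'(t)\,dt .
\]
The derivative $G'(y)=F(y)-(1-y/3)F'(y)$ vanishes. So $G(y)=G(3/2)=32/9$ for every level.

The level is determined by $\pi$ and the random bits of the algorithm $A$, and $C$ is bounded. Lemma~\ref{l.blind} therefore gives
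\[
\sum_i\nu_i\,\bE[A(\CJ_i^\sigma)]\ge\frac{32}9-o(1).
\]
On the other hand, integration by parts gives
\[
\sum_i\nu_i\,\OPT(\CJ_i)\le1+\int_1^{3/2}tF'(t)\,dt+\frac{F(3/2)}{2k}
\le\frac{32}9-\int_1^{3/2}F(t)\,dt+\frac2k=\frac{25}9+\frac2k .
\]
So the competitive ratio is at least $(32/9-o(1))/(25/9+2/k)$. For large $k$, and then large $m$, this exceeds any fixed $c<32/25$. \qed

\subsection{Algorithms that only sample}
Fix $p\in(0,1)$. In the \emph{sampling model}, a uniformly random set of $\lfloor pn\rfloor$ jobs is presented first, and the remaining jobs follow in adversarial order. The algorithm knows $n$ and may inspect the whole sample before placing any job.

Let $c^*\approx1.58504$ be the root of $4x^3-8x^2+2x+1$ in $[1.58,1.59]$. This is the optimal ratio for known total size~\cite{AH,KKG}. Our proof adapts the construction of Albers and Hellwig~\cite{AH}, so that all its decisive moves fit into nine jobs that the sample may miss.

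\begin{theorem}\label{t.sample}
Let $A$ be a randomized algorithm in the sampling model, and let $m\ge8$. There is an input on which $A$ has makespan at least $c^*\OPT$ with probability at least $(1-p)^9/5-o(1)$. In particular, no such algorithm is nearly $c$-competitive for any $c<c^*$.
\end{theorem}
\begin{proof}
Put $s=c^*-1\approx0.585$ and $q=2sc^*-1\approx0.855$. The defining equation of $c^*$ says that $2qs=1$. We use five inputs. Each has $m-4$ unit jobs and nine further jobs. The nonzero ones among these nine come first, and they are
\[
\text{(i) none},\qquad\text{(ii) }s,s,s,s,\qquad\text{(iii) }s,s,s,s,c^*,c^*,c^*,c^*,
\]
\[
\text{(iv) }s,s,s,s,q,q,\qquad\text{(v) }s,s,s,s,q,q,2q,2q,2q .
\]
The adversary presents the unsampled unit jobs first, and then the others in the order listed. With probability $(1-p)^9-o(1)$, the sample contains only unit jobs. Condition on this event and fix the random bits of $A$. Then $A$ acts identically on common prefixes of the five inputs. We show that it has ratio at least $c^*$ on one of them.

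If two unit jobs share a machine, the ratio on (i) is at least $2$. So four machines are still empty after the unit jobs. If a job of size $s$ joins a unit job, the ratio on (ii) is at least $1+s=c^*$.

Suppose two jobs of size $s$ share a machine. Then at most three machines have load below $1$, so the makespan on (iii) is at least $1+c^*$. The optimum is at most $c^*$, since the jobs of size $s$ can join unit jobs. The ratio is at least $1+1/c^*>c^*$.

We may thus assume that four machines have load $s$ and all others have load $1$. On (iv), the optimum is at most $2s$. If a job of size $q$ is placed on a load of at least $1$, the ratio is at least $(1+q)/(2s)=c^*$. Otherwise only two machines still have load below $1$, and the makespan on (v) is at least $1+2q$. The optimum on (v) is at most $2q$: the jobs of size $s$ join unit jobs, and the two jobs of size $q$ share a machine. The ratio is at least $1+1/(2q)=c^*$.

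Averaging over the five inputs proves the theorem.
\end{proof}

\end{document}
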